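# Testing Additivity of Firm Effects in Mobility Networks without Repeated Moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regressions with worker and firm fixed effects presume that the expected wage gain from a move is the difference of two firm effects. Available heteroskedasticity-robust tests of this restriction rely on pairs of firms linked by more than one mover. We determine what can be tested without such repetition. No test detects all departures that are large in mean square. Departures that appear in the flows between some groups of firms, observed or not, can be detected at the rate $\sqrt{n/m}$ with $n$ firms and $m$ movers, and in general no faster. We propose a test that attains this rate without any connectivity or leverage condition. It controls size in finite samples under arbitrary independent symmetric errors.

## 1 Introduction

Since Abowd, Kramarz and Margolis (1999), the role of employers in wage setting has mostly been measured by regressions with worker and firm fixed effects. With two periods, such a regression amounts to

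$$
Y_e=\psi_{d(e)}-\psi_{o(e)}+\varepsilon_e. \tag{1}
$$

The outcome $Y_e$ is the wage change of mover $e$, who leaves firm $o(e)$ for firm $d(e)$, and $\psi_j$ is the effect of firm $j$. Equation (1) requires expected wage changes to sum to zero around every cycle of firms (Kline, 2024). Huang, Lamadon, Mogstad, Shaikh and Wilhelm (2026) show that the fitted firm effects describe the wage changes of movers only if this restriction holds.

To test the restriction one must tell a failure of additivity from noise. When several workers move between the same two firms, the spread of their wage changes measures the noise. When only one worker does, that worker's error variance is unknown and cannot be estimated separately from the mean. We ask whether such movers carry any testable information about additivity, and how much.

We begin with the limits of testing. A departure from (1) can account for a fixed share of the residual variance and still escape any valid test, however large the sample. We therefore measure departures in another way. We take the largest total discrepancy among the moves from one group of firms to another, over all pairs of groups, and divide by the number of movers. With $n$ firms and $m$ movers, no test detects all departures of smaller order than $\sqrt{n/m}$ in this measure.

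We then construct a test that reaches this bound. One half of the movers is used to search over all groupings of firms by a convex program. The solution is converted into disjoint cycles in the other half. Firm effects cancel along each cycle, so under (1) the cycle sums are independent and symmetric, and a sign-change test is valid in finite samples. The power guarantee holds on every network if the measure of departure disregards $O(n)$ movers. On well-connected networks it holds without disregarding any.

After a review of related work, Section 2 sets out the design and the measures of non-additivity. Section 3 gives the lower bound and Section 4 the test. Section 5 works through an example and Section 6 concludes. Proofs are in the Appendix.

### 1.1 Related Literature

Our first contribution concerns the specification of two-way fixed effects models. Applied work often inspects average residuals by groups of workers and firms (Card, Heining and Kline, 2013). Huang et al. (2026) show that common diagnostics of this kind can conceal large violations. They instead apply the test of Anatolyev and Sølvsten (2023), which builds on the leave-out method of Kline, Saggio and Sølvsten (2020). Leave-out variance estimates do not exist for an observation that the unrestricted model fits perfectly, such as the only mover between two firms.

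Crippa (2026) extends the non-additivity test of Tukey (1949) to sparse networks, and is closest to us in using disjoint cycles. His cycles consist of two workers who share the same two firms. They are oriented with observed proxies for productivity and aimed at a one-parameter alternative. Both of these tests are justified asymptotically. Ours needs no repeated pairs, proxies or parametric alternative, and is valid in finite samples. We know of no earlier optimality result for this problem.

Our second contribution is a guarantee that does not depend on connectivity, which governs the precision of the firm effects themselves (Jochmans and Weidner, 2019). The main new argument is Lemma 3. The remaining tools are established:

- The cut norm is due to Frieze and Kannan (1999) and its semidefinite relaxation to Alon and Naor (2006). Srebro and Shraibman (2005) and Guédon and Vershynin (2016) use Grothendieck's inequality to control sampling error as we do.
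- Splitting a sample to select a hypothesis goes back to Cox (1975).
- Sign-change inference under heteroskedasticity is studied by Efron (1969) and Canay, Romano and Shaikh (2017).
- Our rounding step is the dependent rounding of Gandhi, Khuller, Parthasarathy and Srinivasan (2006).

## 2 Mover design

There are $n\ge2$ firms and $m$ movers. Mover $e$ has origin $o(e)$ and destination $d(e)\ne o(e)$. We condition on this network. It need not be connected, and any number of movers may link two firms. Let $D_j\ge1$ be the number of movers who enter or leave firm $j$. We observe

$$
Y_e=\theta_e+\varepsilon_e,\qquad e=1,\dots,m,
$$

where $\theta\in\mathbb R^m$ is unrestricted. For $\psi\in\mathbb R^n$ write $(\nabla\psi)_e=\psi_{d(e)}-\psi_{o(e)}$. The hypothesis of additivity is

$$
H_0:\ \theta=\nabla\psi\ \text{ for some }\psi\in\mathbb R^n .
$$

We write $\|\cdot\|$ for the Euclidean norm. For a set $H$ of movers, $r_H$ equals $r$ on $H$ and zero elsewhere. A vector $g\in\mathbb R^m$ is a *circulation* if $\nabla^\top g=0$, which means that at every firm the weights on arrivals and on departures have the same sum.

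### 2.1 Defining departures from additivity

The usual measure of lack of fit is the root mean square of the population residual,

$$
\gamma(\theta)=m^{-1/2}\min_\psi\|\theta-\nabla\psi\| .
$$

Our second measure is based on the cut norm

$$
\|r\|_\square=\max_{A,B\subseteq\{1,\dots,n\}}\Big|\sum_{e:\ o(e)\in A,\ d(e)\in B}r_e\Big| .
$$

**Definition 1.** For $K\ge0$, the *group discrepancy* of $\theta$ is

$$
\delta_K(\theta)=\frac1m\ \min_{\psi\in\mathbb R^n}\ \min_{|F|\le Kn}\ \big\|(\theta-\nabla\psi)_{F^c}\big\|_\square ,
$$

where $F$ ranges over sets of movers.

Thus $\delta_0(\theta)$ is small when a single vector of firm effects reproduces the total wage change of movers between any two groups of firms. The groups may be industries, size classes, pay quantiles or types that the researcher never observes. For $K>0$, up to $Kn$ movers may first be set aside, a share that vanishes as $m/n$ grows. By the Cauchy–Schwarz inequality, $\delta_K\le\delta_0\le\gamma$.

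### 2.2 Assumptions

**Assumption 1.** *(Independent symmetric errors.)* The errors $\varepsilon_1,\dots,\varepsilon_m$ are independent, and each is symmetric about zero.

Each mover may have a different error distribution, and no moments are required. The error is a difference of two wage shocks, so it is symmetric whenever those shocks are exchangeable. The shocks may be skewed and serially correlated.

**Assumption 2.** *(Finite variances.)* Each $\varepsilon_e$ has finite variance.

We use Assumption 2 only to study power. It lets us define the overall scale of the residuals by

$$
s^2=\gamma(\theta)^2+\frac1m\sum_e\operatorname{Var}(\varepsilon_e).
$$

The test does not require knowledge of $s$.

### 2.3 Other settings covered

An unknown time trend, or firm effects that change between the two periods, can be allowed by treating a firm as origin and the same firm as destination as two different nodes. The null becomes $\theta_e=\psi'_{d(e)}-\psi_{o(e)}$, and $n$ at most doubles. The same device covers any incomplete two-way layout, with rows as origins and columns as destinations.

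## 3 Limits to testing additivity

### 3.1 Residual averages as weighted sums

Consider the sum of the least squares residuals from (1) over the moves from a group $A$ to a group $B$. It equals $\sum_e\omega_eY_e$, where $\omega$ is the residual from an auxiliary regression of $\mathbf 1\{o(e)\in A,\ d(e)\in B\}$ on the regressors in (1). Sun and Abraham (2021) obtain the weights behind event-study coefficients by a similar auxiliary regression. The vector $\omega$ is a circulation. In general, a weighted sum of the $Y_e$ is free of the firm effects exactly when its weights form a circulation.

Such a sum detects a departure only if its weights line up with that departure. One might hope to avoid choosing weights by summing squared residuals. The next result shows that no statistic achieves this.

### 3.2 A lower bound

Call a mover a *singleton* if no other mover links the same two firms in either direction. For an integer $k\ge1$, let $n_k$ be the size of the largest set of firms in which every firm is linked to at least $k$ other firms of the set by singleton movers.

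**Proposition 1.** *There is an absolute constant $c>0$ with the following property. Let $K\ge0$ and $s_0>0$, and suppose $kn_k\ge4(K+1)n$. Take any test that has level $\alpha$ whenever $H_0$ holds and the errors are independent centered normal variables. Then there is an alternative with i.i.d. normal errors and*

$$
s\le s_0,\qquad \gamma(\theta)\ge c\,s_0,\qquad \delta_K(\theta)\ge c\,s_0\sqrt{n_k/m},
$$

*at which the test rejects with probability at most $\alpha+e^{-n}$.*

The reason is simple. If the effects of singleton moves are drawn independently from a centered normal distribution, the data look exactly like additive data with larger error variances. The proof shows that such effects nevertheless remain far from additive after any choice of firm effects and any deletion of $Kn$ movers.

Proposition 1 has two implications. First, no test is uniformly consistent against $\gamma(\theta)\ge cs_0$. Second, $s_0\sqrt{n_k/m}$ is a lower bound on the order of the group discrepancies that can be detected uniformly.

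## 4 A test based on disjoint cycles

### 4.1 The procedure

To search over pairs of groups we use the convex set of *patterns*

$$
\mathcal P=\big\{f\in\mathbb R^m:\ f_e=\langle x_{o(e)},y_{d(e)}\rangle\ \text{ for some vectors with }\|x_j\|,\|y_j\|\le1\big\}.
$$

It contains the indicator of the moves from $A$ to $B$ for all $A$ and $B$. The test has four steps.

**Step 1.** Draw independent fair signs $\xi_e$, and put $H_1=\{e:\xi_e=1\}$ and $H_2=\{e:\xi_e=-1\}$. Estimate (1) by least squares on $H_1$. Let $\hat r$ be the vector of residuals, extended by zero to $H_2$.

**Step 2.** Let $(\hat f,\hat g)$ solve

$$
\max\ \langle f,\hat r\rangle\quad\text{subject to}\quad f\in\mathcal P,\quad g\in[-1,1]^m,\quad \nabla^\top g_{H_1}=\nabla^\top g_{H_2}=0,\quad \|f-g\|^2\le n. \tag{2}
$$

Ties are broken by a measurable rule that uses the outcomes only through $\hat r$. Put $w=\hat g_{H_2}$.

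**Step 3.** Round $w$ at random to a circulation $W\in\{-1,0,1\}^m$ supported on $H_2$, as described in Lemma 2. Reverse the moves with $W_e=-1$ and drop those with $W_e=0$. Every firm now has as many arrivals as departures. The remaining moves therefore split into simple directed cycles $C_1,\dots,C_L$ that share no mover. Choose this splitting from $W$ alone, and compute

$$
S_l=\sum_{e\in C_l}W_eY_e,\qquad l=1,\dots,L .
$$

**Step 4.** With independent fair signs $\eta_l$, and the $S_l$ held fixed, let

$$
\hat p=\Pr{}_\eta\Big(\sum_l\eta_lS_l\ge\sum_lS_l\Big),
$$

with $\hat p=1$ if $L=0$. Reject $H_0$ if $\hat p\le\alpha$.

Problem (2) is a semidefinite program in the Gram matrix of the $2n$ vectors $x_j,y_j$, so it can be solved to any prescribed accuracy in polynomial time. Step 3 takes at most $m$ rounding moves. In place of Step 4 one may reject when

$$
\sum_lS_l>\Big(2\log(1/\alpha)\sum_lS_l^2\Big)^{1/2}. \tag{3}
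$$

By Hoeffding's inequality, (3) implies $\hat p\le\alpha$. Both propositions below hold for either rule.

### 4.2 Size and power

**Proposition 2.** *Under Assumption 1 and $H_0$, the test rejects with probability at most $\alpha$, for every network and every $\alpha\in(0,1)$.*

The proof does not use the optimality of $w$. Any circulation on $H_2$ with entries in $[-1,1]$ gives a valid test, provided it is chosen without looking at the outcomes in $H_2$.

For power, let $\lambda\in[0,2]$ be the spectral gap of the network. This is the largest number such that

$$
\|\nabla a\|^2\ge\lambda\min_{t\in\mathbb R}\sum_jD_j(a_j-t)^2\qquad\text{for all }a\in\mathbb R^n. \tag{4}
$$

It is zero if the network is disconnected.

**Proposition 3.** *There are absolute constants $C$ and $K_0$ with the following property. Under Assumptions 1 and 2, for every network, every $\alpha\in(0,1)$ and every $K\ge K_0$,*

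$$
\Pr(\text{the test does not reject})\ \le\ e^{-n}+C\sqrt{\log(e/\alpha)}\ \frac{s\,\sqrt{n/m}}{\max\{\delta_K(\theta),\ \lambda\,\delta_0(\theta)\}}
$$

*whenever the denominator is positive.*

Propositions 1–3 determine the minimax rate. Fix error probabilities $\alpha,\beta>0$ with $\alpha+\beta<1$, and let $n$ be large. Let $\rho_K$ be the infimum of those $\rho$ for which some test of level $\alpha$ under Assumption 1 has power at least $1-\beta$ against all alternatives with $s\le s_0$ and $\delta_K(\theta)\ge\rho$. If $K\ge K_0$ and every firm has at least $4(K+1)$ singleton movers, then

$$
\rho_K\asymp s_0\sqrt{n/m}, \tag{5}
$$

with constants that depend only on $\alpha$ and $\beta$. More generally, (5) holds whenever some $k$ allowed in Proposition 1 has $n_k$ of order $n$. If in addition $\lambda$ is bounded away from zero, (5) holds for every $K\ge0$.

These are statements about rates. The proof gives $K_0=560$, and we have not tried to make this or the other constants small. They play no part in computing the test or in its size.

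### 4.3 Intuition for the power bound

The set $\mathcal P$ is small enough that every pattern has nearly the same inner product with $\theta$ in the two halves of the sample. The difference is of order $s\sqrt{nm}$, so a pattern that fits $H_1$ also fits $H_2$. Replacing $\hat f$ by $\hat g$, rounding, and grouping movers into cycles each cost no more than this order.

The difficulty is to show that (2) has a good feasible point. A random half of a poorly connected network can lose many of its cycles. We argue by duality. If no good feasible point exists, then $\theta$ is well approximated by one set of firm effects on $H_1$ and another on $H_2$. Firm effects fitted on one half can be arbitrarily wrong on the other. We control this by replacing differences of firm effects with their sines at a suitable scale. The sine barely changes small differences, caps large ones, and can itself be written in terms of differences of bounded firm effects. This shows that the average of the two fits works for all but $O(n)$ movers, so $\delta_K(\theta)$ is small.

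## 5 Illustration

Take a simple $2b$-regular graph with spectral gap at least $1/2$. Such graphs exist with arbitrarily many vertices for every large $b$. Orient it so that each vertex has $b$ incoming and $b$ outgoing arcs. Think of each vertex $v$ as a local market with three firms $(v,t)$, where $t\in\{0,1,2\}$ is an unobserved type. For each arc $v\to v'$ and each pair $t,t'$, one worker moves from $(v,t)$ to $(v',t')$. Then $m/n=3b$. The normalized adjacency matrix has the eigenvalues of the original graph together with zeros, so $\lambda\ge1/2$.

Let the expected wage change be $\tau>0$ if $t'=t+1$, $-\tau$ if $t'=t-1$, and zero if $t'=t$, with types counted modulo 3. Let the average error variance be $\sigma^2$.

Additivity fails, but the failure is hard to see. The population firm effects from (1) are all equal. Average residuals between any two sets of markets have mean zero. Every mover is a singleton, so neither leave-out variances nor pairs of workers sharing two firms are available.

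Now consider the $m/3$ moves with $t'=t+1$. Each firm sends and receives $b$ of them, so the sum of $\theta-\nabla\psi$ over these moves is $\tau m/3$ for every $\psi$. They consist of three flows between groups, which gives $\delta_0(\theta)\ge\tau/9$. Since $s^2=2\tau^2/3+\sigma^2$, Proposition 3 bounds the probability of not rejecting by

$$
e^{-n}+18\,C\sqrt{\log(e/\alpha)}\ \sqrt{\frac{2/3+\sigma^2/\tau^2}{3b}} .
$$

High power therefore requires only a number of movers per firm that does not grow with the number of firms. By contrast, if the same effects were given independent random signs, the data would satisfy $H_0$ and Assumption 1.

## 6 Conclusions

Movers who are alone on their pair of firms do carry testable information about additivity under unrestricted heteroskedasticity. They cannot reveal every departure that is large in mean square. They do reveal departures that aggregate over some grouping of firms, at the rate $\sqrt{n/m}$, and the grouping need not be known. Summing wage changes around disjoint cycles, selected on the other half of the sample, attains this rate with finite-sample size control.

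Two questions remain. Our size result relies on independence across movers and on symmetry, and it would be useful to have asymptotic versions under weaker conditions. We also do not know whether (5) holds with $K=0$ on networks with a small spectral gap.

# Appendix

## A Notation and auxiliary lemmas

Products of vectors, such as $\xi r$, and functions of vectors, such as $\sin u$, are taken coordinatewise. Define

$$
\|r\|_\pm=\max_{x,y\in[-1,1]^n}\sum_er_e\,x_{o(e)}y_{d(e)},\qquad \|r\|_{\mathcal P}=\max_{f\in\mathcal P}\langle f,r\rangle .
$$

The first maximum is attained at one of the $4^n$ pairs of sign vectors. The set $\mathcal P$ is a linear image of the positive semidefinite $2n\times2n$ matrices with diagonal entries at most one. It is compact, convex and symmetric about zero. We have

$$
\|r\|_\square\le\|r\|_\pm\le4\|r\|_\square,\qquad \|r\|_\pm\le\|r\|_1,\qquad \|r\|_\pm\le\|r\|_{\mathcal P}\le2\|r\|_\pm . \tag{6}
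$$

The last inequality is Grothendieck's, whose real constant is less than 2 (see Alon and Naor, 2006). The others follow from the definitions. Multiplying each $r_e$ by $a_{o(e)}$, where $a\in[-1,1]^n$, does not increase $\|r\|_\pm$.

**Lemma 1.** *(Random signs.) Let $\xi$ be a vector of independent fair signs.*

*(i) For fixed $r$, $\ E\|\xi r\|_{\mathcal P}\le4\sqrt n\,\|r\|$.*

*(ii) With probability at least $1-e^{-n}$,*

$$
\|\xi\,\nabla a\|_\pm\le\sqrt{32n}\ \|\nabla a\|\qquad\text{for all }a\in\mathbb R^n. \tag{7}
$$

*Proof.* The quantity $\|\xi r\|_\pm$ is a maximum of $4^n$ sums of independent signs, each with a coefficient vector of norm $\|r\|$. Its mean is at most $\sqrt{2\log4^n}\,\|r\|$. Together with (6), this gives (i).

For (ii), take a $1/2$-net of the unit sphere of the range of $\nabla$ with at most $5^n$ points. By Hoeffding's inequality, $\|\xi v\|_\pm\le\sqrt{8n}$ for every $v$ in the net, except with probability at most $20^ne^{-4n}\le e^{-n}$. The supremum of a seminorm over the sphere is at most twice its maximum over the net. ∎

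**Lemma 2.** *(Rounding.) Given a circulation $w\in[-1,1]^m$, one can generate a random circulation $W\in\{-1,0,1\}^m$ that vanishes wherever $w$ does and satisfies*

$$
E\langle W-w,\theta\rangle^2\le n\|\theta\|^2/4\qquad\text{for every }\theta\in\mathbb R^m.
$$

*Proof.* Start at $w$. Call a move fractional if its current weight is not an integer. Weights balance at each firm, so no firm touches exactly one fractional move. If any fractional moves remain, they therefore contain a simple undirected cycle, of length between 2 and $n$. Let $\chi\in\{-1,0,1\}^m$ be the unit circulation around it.

Let $t_+$ be the smallest positive number for which adding $t_+\chi$ makes some weight on the cycle an integer. Define $t_-$ in the same way for $-\chi$. Add $t\chi$, where $t=t_+$ with probability $t_-/(t_++t_-)$ and $t=-t_-$ otherwise.

Integer weights never change again, so the process stops within $m$ steps at an integer circulation $W$. The process is a martingale, and each coordinate stays in $[0,1]$ or in $[-1,0]$. By orthogonality of the increments and the Cauchy–Schwarz inequality,

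$$
E\langle W-w,\theta\rangle^2=E\sum_{\text{steps}}t^2\langle\chi,\theta\rangle^2\le n\sum_e\theta_e^2\,E\sum_{\text{steps}}t^2\chi_e^2=n\sum_e\theta_e^2\operatorname{Var}(W_e)\le\frac n4\|\theta\|^2 . \qquad∎
$$

## B Proof of the lower bound

### Proof of Proposition 1

Take the set of $n_k$ firms in the definition of $n_k$. Let each of them select $k$ singleton movers that link it to other firms of the set. Let $J$ be the set of selected movers and $M=|J|$. A mover is selected at most twice, so

$$
M\ge kn_k/2\ge2(K+1)n .
$$

Let $z_e$, $e\in J$, be independent standard normal variables and put $a^2=s_0^2m/(8M)$. Set $\theta_e=az_e$ on $J$ and $\theta_e=0$ elsewhere. Let the errors be i.i.d. $N(0,s_0^2/2)$. After integrating over $z$, the $Y_e$ are independent centered normal variables. This is a null distribution, so the average over $z$ of the rejection probability is at most $\alpha$.

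*The scale.* A Chernoff bound gives $\|z\|^2\le4M$ except with probability $(4e^{-3})^{M/2}\le e^{-0.8M}$. On this event $\|\theta\|^2\le s_0^2m/2$, so $s\le s_0$.

*Distance in absolute value.* Put $\kappa=e^{-7}$. We claim that, except with probability $e^{-M}$,

$$
\sum_{e\in J\setminus F}|z_e-(\nabla\psi)_e|\ge\kappa M\qquad\text{for all }\psi\text{ and all }F\subseteq J\text{ with }|F|\le Kn. \tag{8}
$$

For fixed $F$, minimizing the left side is a least absolute deviations problem. It has a solution that fits a set $I\subseteq J\setminus F$ of at most $n$ coordinates exactly, and whose fitted values on $J\setminus F$ are a linear function of $z_I$ determined by $(F,I)$. There are at most $3^M$ pairs $(F,I)$.

Fix one pair and condition on $z_I$. At least $M-(K+1)n\ge M/2$ residuals remain. They are independent normal variables with unit variance, so each such residual $X$ satisfies $E\exp(-|X|/\kappa)\le2\kappa/\sqrt{2\pi}\le\kappa$. By Markov's inequality, their absolute values sum to less than $\kappa M$ with probability at most $e^M\kappa^{M/2}$. The claim follows because $3^Me^Me^{-3.5M}\le e^{-M}$.

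By (8) with $F=\emptyset$ and the Cauchy–Schwarz inequality, $\gamma(\theta)\ge a\kappa\sqrt{M/m}=\kappa s_0/\sqrt8$.

*Distance in cut norm.* For $r\in\mathbb R^m$, let $R$ be the $n\times n$ matrix whose $(j,j')$ entry is the sum of $r_e$ over the moves from $j$ to $j'$. Choose $y$ in the definition of $\|r\|_\pm$ at random and then optimize $x$. Khintchine's inequality gives $\|r\|_\pm\ge\frac12\sum_j\|R_{j\cdot}\|$. The same bound holds for columns.

The $k$ movers selected by firm $j$ are singletons, so their values $r_e$ appear as distinct entries of row $j$ or column $j$. Using (6),

$$
16\|r\|_\square\ge\sum_j\big(\|R_{j\cdot}\|+\|R_{\cdot j}\|\big)\ge k^{-1/2}\sum_{e\in J}|r_e| .
$$

Apply this to $r=(\theta-\nabla\psi)_{F^c}$. By (8),

$$
\delta_K(\theta)\ge\frac{a\kappa M}{16\,m\sqrt k}=\frac{\kappa s_0}{16\sqrt8}\sqrt{\frac{M}{km}}\ge\frac{\kappa s_0}{64}\sqrt{\frac{n_k}{m}} .
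$$

Since $M\ge2n\ge4$, all three required properties hold with $c=\kappa/64$ on a set of $z$ of probability at least $1-e^{-n}$. If $\alpha+e^{-n}\ge1$, any $z$ in this set will do. Otherwise, suppose the rejection probability exceeded $\alpha+e^{-n}$ throughout the set. Its average would then exceed $(\alpha+e^{-n})(1-e^{-n})>\alpha$, a contradiction. ∎

## C Proofs for the cycle test

### Proof of Proposition 2

Condition on $\xi$, on the outcomes in $H_1$, and on the randomness used in rounding. Then $W$ and the cycles are fixed, while the errors in $H_2$ keep their original joint distribution.

Under $H_0$ the firm effects telescope around each cycle, so $S_l=\sum_{e\in C_l}W_e\varepsilon_e$. The cycles share no mover, so the $S_l$ are independent and symmetric. Given $|S_1|,\dots,|S_L|$, the sum $\sum_lS_l$ has the distribution of $\sum_l\eta_l|S_l|$. The quantity $\hat p$ is the upper tail probability of this distribution at the observed value. Hence $\Pr(\hat p\le\alpha)\le\alpha$. ∎

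### Existence of a good feasible pattern

Let $\mathcal F$ be the set of $f$ for which some $(f,g)$ is feasible in (2). It depends on $\xi$ but not on the outcomes, and it contains zero.

**Lemma 3.** *Suppose (7) holds. For $\theta\in\mathbb R^m$ let $\Gamma=\max_{f\in\mathcal F}\langle f,\theta\rangle$. Then for every $K\ge560$,*

$$
m\max\{\delta_K(\theta),\ \lambda\delta_0(\theta)\}\le2000\,\Gamma+24\sqrt n\,\|\theta\| .
$$

*Proof.* The proof has five parts.

*(a) Duality.* Let $\mathcal G$ be the set of $g\in[-1,1]^m$ such that $g_{H_1}$ and $g_{H_2}$ are circulations. Let $\mathcal B$ be the Euclidean ball of radius $\sqrt n$. Then $\mathcal F=\mathcal P\cap(\mathcal G+\mathcal B)$.

Both sets are compact, convex and symmetric, so zero lies in the relative interior of each. The support function of their intersection is therefore the infimal convolution of their support functions, and the infimum is attained (Rockafellar, 1970, Corollary 16.4.1). By linear programming duality, the support function of $\mathcal G$ at $p$ is $\sum_{i=1}^2\min_\phi\|(p-\nabla\phi)_{H_i}\|_1$. So there are $p\in\mathbb R^m$ and $\phi^1,\phi^2\in\mathbb R^n$ with

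$$
\|\theta-p\|_{\mathcal P}+\sqrt n\,\|p\|+\sum_{i=1}^2\|(p-\nabla\phi^i)_{H_i}\|_1=\Gamma. \tag{9}
$$

Fix any $G>\Gamma$, and put $T=G/n$ and $u^i=\nabla\phi^i/T$. For real $u$ and $v$ we have $\min(u^2,|u|)\le4v^2+2|u-v|$, because either $|u|\le2|v|$ or $|u|\le2|u-v|$. Taking $v=p_e/T$ and using (9),

$$
\sum_{i=1}^2\sum_{e\in H_i}\min\big((u^i_e)^2,|u^i_e|\big)\le\frac{4G^2}{nT^2}+\frac{2G}{T}=6n. \tag{10}
$$

*(b) From one half to all movers.* Let $a\in[-1,1]^n$. Write $(\nabla a)_e^2=(\nabla a)_ea_{d(e)}-(\nabla a)_ea_{o(e)}$. Then (7) gives

$$
\Big|\sum_e\xi_e(\nabla a)_e^2\Big|\le2\sqrt{32n}\,\|\nabla a\|\le\tfrac12\|\nabla a\|^2+64n .
$$

The left side equals $\big|\,\|\nabla a\|^2-2\|(\nabla a)_{H_i}\|^2\big|$ for either $i$. Hence

$$
\|\nabla a\|^2\le4\|(\nabla a)_{H_i}\|^2+128n .
$$

For $\omega\in\mathbb R$, apply this to $\cos(\omega\phi^i/T)$ and to $\sin(\omega\phi^i/T)$, add the results, and divide by two:

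$$
\sum_e\big(1-\cos\omega u^i_e\big)\le4\sum_{e\in H_i}\big(1-\cos\omega u^i_e\big)+128n .
$$

Average over $\omega\sim N(0,2)$. The mean of $1-\cos\omega u$ is $1-\exp(-u^2)$, which lies between $\frac12\min(u^2,1)$ and $\min(u^2,1)$. Define $Q_i=\sum_e\min((u^i_e)^2,1)$, with the sum over all movers. Using (10),

$$
Q_1+Q_2\le8\cdot6n+2\cdot256n=560n. \tag{11}
$$

*(c) Approximation by sines.* Put $a^i=\cos(\phi^i/T)$, $b^i=\sin(\phi^i/T)$, $q^i=\sin u^i$ and $q=(q^1+q^2)/2$. The addition formulas give

$$
q^i_e=a^i_{o(e)}(\nabla b^i)_e-b^i_{o(e)}(\nabla a^i)_e,\qquad \|\nabla a^i\|^2+\|\nabla b^i\|^2=2\sum_e(1-\cos u^i_e)\le4Q_i. \tag{12}
$$

By (7), (11) and (12),

$$
\|\xi q^i\|_\pm\le\sqrt{32n}\,\big(\|\nabla a^i\|+\|\nabla b^i\|\big)\le\sqrt{32n\cdot8Q_i}\le379n .
$$

Since $|u-\sin u|\le2\min(u^2,|u|)$, equations (9) and (10) give

$$
\big\|p-Tq^1_{H_1}-Tq^2_{H_2}\big\|_1\le G+12nT=13G .
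$$

Also, $q^1_{H_1}+q^2_{H_2}=q+(\xi q^1-\xi q^2)/2$. Combining these facts with (6) and (9),

$$
\|\theta-Tq\|_\pm\le G+13G+379G\le400G. \tag{13}
$$

*(d) The bound on $\delta_K$.* Let $\psi=(\phi^1+\phi^2)/2$ and $F=\{e:\max(|u^1_e|,|u^2_e|)>1\}$. By (11), $|F|\le560n$. We have

$$
(\theta-\nabla\psi)_{F^c}=(\theta-Tq)-\theta_F+Tq_F+(Tq-\nabla\psi)_{F^c}.
$$

The second term has $\ell_1$ norm at most $\sqrt{560n}\,\|\theta\|$, and the third at most $560G$. Because $|u-\sin u|\le u^2$ for $|u|\le1$, the fourth has $\ell_1$ norm at most $T(Q_1+Q_2)/2\le280G$. With (6) and (13),

$$
m\,\delta_K(\theta)\le1240\,G+24\sqrt n\,\|\theta\| .
$$

*(e) The bound on $\delta_0$.* We may assume $\lambda>0$. Adding a constant to $\phi^i$ rotates $(a^i,b^i)$ and leaves $u^i$ and $q^i$ unchanged. Choose the constant so that $\sum_jD_jb^i_j=0$ and $\bar a^i=\sum_jD_ja^i_j/(2m)\ge0$. By (4) and (12),

$$
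\sum_jD_j(1-a^i_j)=2m(1-\bar a^i)\le2m\big(1-(\bar a^i)^2\big)=\sum_jD_j\big[(a^i_j-\bar a^i)^2+(b^i_j)^2\big]\le\frac{4Q_i}{\lambda}.
$$

Moreover,

$$
q^i_e-(\nabla b^i)_e=b^i_{d(e)}\big(a^i_{o(e)}-1\big)-b^i_{o(e)}\big(a^i_{d(e)}-1\big),
$$

so $\|q^i-\nabla b^i\|_1\le4Q_i/\lambda$. Take the firm effects $T(b^1+b^2)/2$. Then (11) and (13) give $m\,\delta_0(\theta)\le400G+1120G/\lambda$. Since $\lambda\le2$, we obtain $m\lambda\,\delta_0(\theta)\le1920G$.

Letting $G$ decrease to $\Gamma$ in (d) and (e) completes the proof. ∎

### Proof of Proposition 3

Adding $\nabla\psi$ to $\theta$ changes none of $\hat r$, the $S_l$, the discrepancies or $s$. We may therefore assume that $\theta$ is orthogonal to the range of $\nabla$. Then $E\|Y\|^2=\|\theta\|^2+E\|\varepsilon\|^2=ms^2$.

Put $U=\|\xi\theta\|_{\mathcal P}$ and $V=\|\varepsilon_{H_1}\|_{\mathcal P}$. Lemma 1(i) gives $EU\le4s\sqrt{nm}$. Conditionally on $\xi$ and $|\varepsilon|$, the signs of the nonzero errors are independent and fair. The same lemma therefore gives $EV\le4s\sqrt{nm}$. For every $f\in\mathcal P$ and $i=1,2$,

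$$
\big|\langle f,\theta_{H_i}\rangle-\tfrac12\langle f,\theta\rangle\big|\le U/2. \tag{14}
$$

*The selected pattern.* Let $(f,g)$ be feasible in (2). The vector $Y_{H_1}-\hat r$ consists of the fitted values on $H_1$. It is orthogonal to the circulation $g_{H_1}$ and has norm at most $\|Y\|$. Hence

$$
|\langle f,Y_{H_1}-\hat r\rangle|=|\langle f-g,Y_{H_1}-\hat r\rangle|\le\sqrt n\,\|Y\| .
$$

With (14), this shows that for all $f\in\mathcal F$,

$$
\big|\langle f,\hat r\rangle-\tfrac12\langle f,\theta\rangle\big|\le R,\qquad R:=U/2+V+\sqrt n\,\|Y\| .
$$

Since $\hat f$ maximizes $\langle f,\hat r\rangle$ over $\mathcal F$, we get $\frac12\langle\hat f,\theta\rangle\ge\Gamma/2-2R$, with $\Gamma$ as in Lemma 3. Using (14) again, together with $\|\hat f-\hat g\|\le\sqrt n$,

$$
\langle w,\theta\rangle\ge\Gamma/2-2R-U/2-\sqrt n\,\|\theta\| .
$$

*The sum of the cycle sums.* We have

$$
\sum_lS_l=\langle w,\theta\rangle+\langle W-w,\theta\rangle+\langle W,\varepsilon\rangle .
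$$

By Lemma 2, applied conditionally on $w$, the second term has second moment at most $nms^2/4$. Conditionally on $\xi$, the vector $W$ is supported on $H_2$ and independent of $\varepsilon_{H_2}$. The third term therefore has second moment at most $ms^2$. It follows that

$$
\sum_lS_l\ge\Gamma/2-\zeta, \tag{15}
$$

where $\zeta\ge0$ and $E\zeta\le C_1s\sqrt{nm}$ for an absolute constant $C_1$.

*The critical value.* The cycles share no mover, and each has at most $n$ moves. By the Cauchy–Schwarz inequality, $\sum_lS_l^2\le n\|Y\|^2$.

If the test does not reject, then (3) fails, and (15) gives

$$
\Gamma\le2\zeta+2\sqrt{2n\log(1/\alpha)}\,\|Y\| .
$$

If (7) also holds, Lemma 3 yields, for $K\ge K_0=560$,

$$
m\max\{\delta_K(\theta),\lambda\delta_0(\theta)\}\le4000\Big(\zeta+\sqrt{2n\log(1/\alpha)}\,\|Y\|\Big)+24\sqrt n\,\|\theta\| .
$$

The right side is nonnegative and has mean at most $C\sqrt{\log(e/\alpha)}\ s\sqrt{nm}$. Markov's inequality bounds the probability of this event by the second term in the proposition. By Lemma 1(ii), (7) fails with probability at most $e^{-n}$. ∎
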